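# A short proof of local well-posedness for the Boltzmann equation in uniformly local Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Alexandre, Morimoto, Ukai, Xu and Yang on bounded solutions of the Boltzmann equation in the whole space. The collision operator is written in terms of averages over circles. These averages are $L^2$ contractions, and together with one pointwise inequality for the Gaussian weight this gives every collision estimate needed. The proof works under weaker hypotheses than the original. We also correct the time continuity asserted in the original statement.

## 1. Introduction

We study the Cauchy problem
$$
Df:=\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f(0)=f_0,\qquad (x,v)\in\mathbb R^3\times\mathbb R^3, \tag{1}
$$
where
$$
Q(F,g)(v)=\int_{\mathbb R^3}\int_{\mathbb S^2}|v-v_*|^\gamma\, b(\cos\theta)\,\big(F(v_*')g(v')-F(v_*)g(v)\big)\,d\sigma\,dv_* .
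$$
Here $v',v'_*=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$, and $\theta$ is the angle between $\sigma$ and $v-v_*$. As usual, $b\ge0$ is supported in $\theta\le\pi/2$. We assume only
$$
-\tfrac32<\gamma\le1,\qquad \int_{\mathbb S^2}\theta\, b(\cos\theta)\,d\sigma<\infty. \tag{2}
$$

Let $H^k_{ul}$ be the space of functions with $\sup_y\|g\|_{H^k(B(y,1)\times\mathbb R^3)}<\infty$. Write $\langle v\rangle=(1+|v|^2)^{1/2}$, and let $X^k_\rho$ be the space with norm $\|e^{\rho\langle v\rangle^2}g\|_{H^k_{ul}}$. Equations are understood in the sense of distributions, or equivalently in integrated form along the characteristics $x+tv$.

**Theorem.** *Assume (2). Let $k\ge3$ be an integer, let $\rho_0>0$, and let $0\le f_0\in X^k_{\rho_0}$. There are $T,\rho_1>0$ such that the following hold.*

**(a)** *Problem (1) has a solution $f\ge0$ on $[0,T]$ that is bounded in $X^k_{\rho_1}$ and Lipschitz in time with values in $X^{k-1}_{\rho_1}$.*

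**(b)** *On any interval $[0,T']$, two solutions of (1) that are bounded in $X^3_{\rho'}$ for some $\rho'>0$ coincide, provided one of them is nonnegative.*

**(c)** *$e^{\rho_1\langle v\rangle^2}f\in C([0,T];H^k(B\times\mathbb R^3))$ for every ball $B$.*

**(d)** *If $f_0$ lies in the closure of $X^{k+1}_{\rho_0}$ in $X^k_{\rho_0}$, then $f\in C([0,T];X^k_{\rho_1})$.*

### Relation to the original statement

Theorem 1.1 of Alexandre, Morimoto, Ukai, Xu and Yang [1] asserts existence, nonnegativity and uniqueness in these spaces when
$$
k\ge4,\qquad b\approx K\theta^{-2-2s},\qquad 0<s<\tfrac12,\qquad \gamma>-\tfrac32,\qquad \gamma+2s<1 .
$$
These kernels and their cutoff versions satisfy (2).

One point in that statement needs correction. It places $e^{\rho\langle v\rangle^2}f$ in $C([0,T];H^k_{ul})$ for every datum. **If this means continuity in norm, it is false**, as Section 6 shows for every admissible kernel and every $k$. For general data, continuity must be read in the local topology, and (a)–(c) prove the whole theorem in that form.

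Part (d) gives continuity in norm. By mollification, its hypothesis says that translations of $e^{\rho_0\langle v\rangle^2}f_0$ are continuous in $H^k_{ul}$, a condition often included in the definition of uniformly local spaces. It holds for periodic data, for Gaussian-weighted $H^k(\mathbb R^6)$ perturbations of vacuum or of a Maxwellian, and for all data with one more derivative.

### Previous proofs

The proof in [1] solves a nonlinear cutoff problem by iteration, derives a second set of estimates uniform in the cutoff, and concludes by the continuation and compactness argument of [2]. It imports the cancellation lemma of [5], a fractional Sobolev bound for $Q$ [3, Proposition 2.9], and the entire uniqueness proof [3, Theorem 4.1].

Later work goes further in other directions.

- Lower regularity for spatially localized data is treated in [4].
- Polynomial velocity decay for $\gamma\le0$ or $\gamma<0$ is treated by Morimoto–Yang [14], Henderson–Snelson–Tarfulea [9] and Henderson–Wang [11].
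- Merely bounded data with $\gamma<0$ are treated in [10], where uniqueness requires Hölder continuity and the absence of vacuum.
- Li–Li–Xu [13] treat $\gamma\ge0$ on the torus, with mass density bounded below.

The shortest related argument I know is [11, Section 5]. It concerns $s<1/2$, $\gamma<0$ and weighted $C^1$ data on the torus, and it uses estimates from earlier papers. It does not give the theorem above, which includes $\gamma\geq 0$ and data that are not $C^1$.

### What is new

The main contribution is the proof. All the collision analysis is in the three elementary lemmas of Section 2. The only quoted property of $Q$ is its classical weak form. One linear proposition then gives existence, positivity, uniqueness and continuity. No fractional Sobolev spaces, Fourier analysis, coercivity, compact embeddings or nonlinear approximate problems are used. As by-products, $k\ge4$ becomes $k\ge3$, the condition $\gamma+2s<1$ becomes $\gamma\le1$, and no pointwise bound on $b$ is needed.

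Several ideas are borrowed. The decreasing Gaussian weight comes from Ukai [15] and [1, 2]. Formula (3) is a polar form of Carleman's representation [6], closely related to the cancellation lemma [5] and to the dual representation of Gressman–Strain [7]. Radial and spherical motion are also separated by He [8]. Iteration on the linear non-cutoff equation appears in [9]. Uniformly local spaces, and contraction in a weaker norm, follow Kato [12].

## 2. The collision operator

In this section all functions depend on velocity only. Fix $v_*$, and write $r=|v-v_*|$ and $F_*=F(v_*)$. For $0\le\tau\le1$, put $\lambda=\sqrt{1+\tau^2}$ and
$$
P_\tau g(v)=\text{the mean of }g(v+z)\text{ over the circle }\{z\perp v-v_*,\ |z|=\tau r\}.
$$
Let $\nu$ be the image of the measure $b\,d\sigma$ under $\tau=\tan(\theta/2)$. It is a measure on $(0,1]$, and $\int\tau\,d\nu<\infty$ by (2).

**Lemma 1.** *$P_\tau$ is a contraction of $L^2(r^q\,dv)$ for every $q\ge-3$. If $\nu$ is finite and $\iint r^\gamma|F_*||g|\,dv\,dv_*<\infty$, then*
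$$
Q(F,g)=\iint F_*\,r^\gamma\big(\lambda^{3+\gamma}P_\tau g-g\big)\,d\nu(\tau)\,dv_* . \tag{3}
$$

*Proof.* Use polar coordinates $r\omega$ with origin $v_*$. Let $M$ act on each sphere about $v_*$ by averaging over the directions at angle $\arctan\tau$ from $\omega$. Then
$$
P_\tau g(r\omega)=(Mg)(\lambda r\omega).
$$
The operator $M$ is symmetric on $L^2(\mathbb S^2)$, because the rotation-invariant probability on pairs of directions at a given angle is unique, hence symmetric. Since $M1=1$, it also preserves integrals. Jensen's inequality and scaling give
$$
\int r^q(P_\tau g)^2\,dv\le\int r^qP_\tau(g^2)\,dv=\lambda^{-3-q}\int r^qg^2\,dv .
$$
This proves the first claim.

For the second, recall the weak form given by the pre-postcollisional change of variables:
$$
\int Q(F,g)\,\psi\,dv=\iiint r^\gamma b\,F_*\,g(v)\big(\psi(v')-\psi(v)\big)\,d\sigma\,dv\,dv_* .
$$
The vector $v'-v_*=\frac r2(\omega+\sigma)$ has length $r\cos(\theta/2)=r/\lambda$ and makes the angle $\theta/2=\arctan\tau$ with $\omega$. So the mean of $\psi(v')$ at fixed $\theta$ is $(M\psi)(r\omega/\lambda)$. By symmetry and scaling,
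$$
\int r^\gamma g(r\omega)\,(M\psi)(r\omega/\lambda)\,dv=\lambda^{3+\gamma}\int r^\gamma (P_\tau g)\,\psi\,dv ,
$$
which gives (3). ∎

Fix $a>0$. For $\rho\in[a,2a]$ and $\ell\ge0$, set
$$
w_\ell=\langle v\rangle^\ell e^{\rho\langle v\rangle^2},\qquad E_*=e^{\rho|v_*|^2},\qquad |g|_\ell=\|w_\ell g\|_{L^2},
$$
and let $(\cdot,\cdot)_\ell$ be the corresponding inner product. In Lemmas 2 and 3, $C$ depends only on $a,\ell,\gamma$.

**Lemma 2.** *If $z\perp v-v_*$ and $|z|\le r$, then*
$$
w_\ell(v)\le\big(1+CE_*\min(1,|z|)\big)\,w_\ell(v+z).
$$

*Proof.* Since $z\cdot v=z\cdot v_*$, we have $|v|^2-|v+z|^2=|v_*|^2-|v_*+z|^2$. Hence
$$
\frac{w_\ell(v)}{w_\ell(v+z)}=E_*h(z),\qquad h(z)=e^{-\rho|v_*+z|^2}\frac{\langle v\rangle^\ell}{\langle v+z\rangle^\ell}.
$$
From $|z|\le r\le|v+z|+|v_*+z|$ we get $|v|\le2|v+z|+|v_*+z|$, so $\langle v\rangle\le C\langle v+z\rangle\langle v_*+z\rangle$. On the whole disc of admissible $z$, therefore,
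$$
h+|\nabla h|\le C\langle v_*+z\rangle^{\ell+1}e^{-\rho|v_*+z|^2}\le C .
$$
Thus $h(z)\le h(0)+C\min(1,|z|)$. Finally, $E_*h(0)=1$. ∎

**Lemma 3.** *Suppose that $\nu$ has finite mass $|\nu|$, and put $\varepsilon=\int\tau\,d\nu$. Then*
$$
|Q(F,g)|_\ell\le C|\nu|\,|F|_4\,|g|_{\ell+1}, \tag{4}
$$
$$
|Q(F,g)|_\ell\le C\varepsilon\,|F|_4\,\big(|g|_{\ell+2}+|\nabla_vg|_{\ell+2}\big), \tag{5}
$$
$$
(Q(F,g),g)_\ell\le C\varepsilon\,|F|_4\,|g|^2_{\ell+1}\qquad\text{if }F\ge0. \tag{6}
$$

*Proof.* Let $j\in\{1,2\}$ and $-3/2<q\le j$. By Cauchy–Schwarz,
$$
\int|F_*|E_*r^q\,dv_*\le|F|_4\Big(\int r^{2q}\langle v_*\rangle^{-8}dv_*\Big)^{1/2}\le C|F|_4\langle v\rangle^j .
$$
Cauchy–Schwarz in $(v,v_*)$ and the contraction property then give, for $G,\psi\ge0$ and $0\le\tau\le1$,
$$
\iint|F_*|E_*r^q\,\psi\,P_\tau G\,dv\,dv_*\le C|F|_4\,\|\langle v\rangle^{j/2}\psi\|_{L^2}\,\|\langle v\rangle^{j/2}G\|_{L^2}. \tag{7}
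$$
By (2), we may take $q=\gamma$ when $j=1$, and $q=\gamma$ or $\gamma+1$ when $j=2$. Note also that $P_0$ is the identity, $E_*\ge1$, and $1\le\lambda^{3+\gamma}\le1+3\tau$.

*Proof of (4).* Take $w=w_{\ell+1/2}$. Lemma 2 gives $w|P_\tau g|\le CE_*P_\tau|wg|$. Multiply (3) by $w\psi$, apply (7) with $j=1$ to both terms, and conclude by duality.

*Proof of (5).* By (4) and density, we may assume $g\in C_c^\infty$. Integrating along the radii of the circle gives
$$
|P_\tau g-g|\le r\int_0^\tau P_{\tau'}|\nabla g|\,d\tau'.
$$
With $w=w_{\ell+1}$, Lemma 2 yields
$$
w\,\big|\lambda^{3+\gamma}P_\tau g-g\big|\le3\tau|wg|+CE_*\,r\int_0^\tau P_{\tau'}|w\nabla g|\,d\tau' .
$$
Insert this in (3), apply (7) with $j=2$, and conclude by duality.

*Proof of (6).* Take $w=w_\ell$ and $G=|wg|$. Lemma 2 with $|z|=\tau r$ gives
$$
w^2g\,\big(\lambda^{3+\gamma}P_\tau g-g\big)\le\big(G\,P_\tau G-G^2\big)+C\tau E_*(1+r)\,G\,P_\tau G .
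$$
Integrate against the nonnegative measure $F_*r^\gamma\,dv\,dv_*\,d\nu$. The first term contributes at most $0$, because $P_\tau$ is a contraction of $L^2(r^\gamma dv)$. The second is bounded by (7) with $j=2$. ∎

For general $\nu$, let $Q_n$ be the collision operator with $\nu$ restricted to $\tau>1/n$, and put
$$
\varepsilon_n=\int_{\tau\le1/n}\tau\,d\nu\longrightarrow0 .
$$
Estimates (5) and (6) hold for $Q_n$ uniformly in $n$. By (5) applied to $Q_j-Q_n$, the limit $Q(F,g)=\lim Q_n(F,g)$ exists whenever the right side of (5) is finite. Estimate (5) then holds for $Q$, and it holds for $Q-Q_n$ with $\varepsilon=\varepsilon_n$.

For $F,g\in X^3_\rho$ this limit is the original collision integral. Indeed, for almost every $x$, both functions are $C^1$ in $v$ with Gaussian decay of the function and its gradient. The difference in the integrand is then $O(\theta)$ times a Gaussian in $(v,v_*)$, so the integral converges absolutely.

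## 3. Adding the space variable

Fix $k\ge3$. From now on $C$ may also depend on $k$ and $\int\tau\,d\nu$. Constants depending on $n$ are written $C_n$. With $\partial^\alpha$ denoting derivatives in $(x,v)$, define
$$
\|g\|_{m,\ell,y}^2=\sum_{|\alpha|\le m}\int e^{-|x-y|}\,|\partial^\alpha g(x,\cdot)|_\ell^2\,dx,\qquad \|g\|_{m,\ell}=\sup_{y\in\mathbb R^3}\|g\|_{m,\ell,y}.
$$
Let $\langle\cdot,\cdot\rangle_{m,\ell,y}$ be the inner product of the first norm. Summing over unit cubes, and absorbing powers of $\langle v\rangle$ in the Gaussian, gives
$$
C^{-1}\|g\|_{X^m_{a/2}}\le\|g\|_{m,\ell}\le C\|g\|_{X^m_{3a}} . \tag{8}
$$

**Lemma 4.** *Let $0\le m\le k$ and $\bar m=\max(m,2)$. Then*
$$
\|Q_n(F,g)\|_{m,\ell}\le C_n\|F\|_{\bar m,4}\,\|g\|_{m,\ell+1}, \tag{9}
$$
$$
\|Q(F,g)\|_{m,\ell,y}\le C\|F\|_{\bar m,4,y}\,\|g\|_{m+1,\ell+2}, \tag{10}
$$
$$
\langle Q_n(F,g),g\rangle_{m,\ell,y}\le C\|F\|_{k,4}\,\|g\|^2_{m,\ell+1,y}\qquad\text{if }F\ge0,\ \ell\ge1. \tag{11}
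$$
*Estimate (10) also holds for $Q_n$. It holds with constant $C\varepsilon_n$ for $Q-Q_n$ and for $Q_j-Q_n$, $j\ge n$.*

*Proof.* The operator $Q_n$ is bilinear and commutes with translations, so
$$
\partial^\alpha Q_n(F,g)=\sum_{\beta\le\alpha}\binom\alpha\beta Q_n(\partial^\beta F,\partial^{\alpha-\beta}g).
$$
On a unit cube $K\subset\mathbb R^3_x$ we have $H^2\subset L^\infty$ and $H^1\subset L^4$, also for functions with values in a Hilbert space. Hence, for integers $i_1,i_2\ge0$,
$$
\big\|\,|u_1|\,|u_2|\,\big\|_{L^2(K)}\le C\|u_1\|_{H^{i_1}(K)}\|u_2\|_{H^{i_2}(K)}\qquad\text{if }i_1+i_2\ge2. \tag{12}
$$
The weight $e^{-|x-y|}$ is comparable to a constant on each cube. When we square (12) and sum over cubes with this weight, we may therefore keep the weight on either factor and bound the other in the uniformly local norm.

For (9) and (10), apply (4) or (5) to each Leibniz term. Then use (12) with $i_1=\bar m-|\beta|$ and $i_2=m-|\alpha-\beta|$, whose sum is at least $\bar m\ge2$. This proves (9), and (10) for $Q_n$ and $Q_j-Q_n$. The other cases follow by passing to the limit.

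For (11), the terms with $\beta=0$ are bounded by (6), since $\sup_x|F|_4\le C\|F\|_{2,4}$. For $\beta\ne0$, use $(h,\partial^\alpha g)_\ell\le|h|_{\ell-1}|\partial^\alpha g|_{\ell+1}$ and (5) to get
$$
\big(Q_n(\partial^\beta F,\partial^{\alpha-\beta}g),\partial^\alpha g\big)_\ell\le C|\partial^\beta F|_4\big(|\partial^{\alpha-\beta}g|_{\ell+1}+|\nabla_v\partial^{\alpha-\beta}g|_{\ell+1}\big)|\partial^\alpha g|_{\ell+1}.
$$
Apply Cauchy–Schwarz in $x$, and then (12) to the first two factors, keeping the weight on $g$. Here $i_1=k-|\beta|$ and $i_2=|\beta|-1$, whose sum is $k-1\ge2$. ∎

## 4. The linear equation

Let $\kappa\ge1$ and $0<T\le\min(1,a/\kappa)$. From now on, norms at time $t\in[0,T]$ are computed with
$$
\rho=2a-\kappa t\in[a,2a].
$$
Put $[g]_{m,\ell,y}=\sup_{t}\|g(t)\|_{m,\ell,y}$ and $[g]_{m,\ell}=\sup_y[g]_{m,\ell,y}$. Let $Z^m_\ell$ be the Banach space of measurable $g$ with $[g]_{m,\ell}<\infty$.

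**Proposition 5.** *There is $C_0\ge1$ with the following property. Suppose that $F\ge0$, $[F]_{k,4}\le R$ and $\kappa=C_0(1+R)$. Let $2\le m\le k$, $\ell\in\{4,6\}$, $\|g_0\|_{m,\ell+1}<\infty$ and $S\in Z^m_\ell$. Then*
$$
Dg=Q(F,g)+S,\qquad g(0)=g_0
$$
*has a solution $g\in Z^m_\ell$, which is unique in $Z^2_4$. For every $y$,*
$$
[g]_{m,\ell,y}\le\|g_0\|_{m,\ell,y}+\sqrt T\,[S]_{m,\ell,y}. \tag{13}
$$
*If $g_0\ge0$ and $S=0$, then $g\ge0$.*

*Proof.* Along characteristics, the weight $W=e^{-|x-y|}w_\ell^2$ satisfies
$$
DW\le\big(|v|-2\kappa\langle v\rangle^2\big)W\le-\kappa\langle v\rangle^2W. \tag{14}
$$

*Step 1: the energy estimate.* In this step allow $0\le m\le k$ and $\ell\in\{2,4,6\}$. Suppose that $g\in Z^m_{\ell+1}$ and $S\in Z^m_\ell$ satisfy
$$
Dg=Q_n(F,g)+S,\qquad g(0)=g_0. \tag{15}
$$
We claim that (13) holds.

By (9), $Dg\in Z^m_\ell$. The commutator $D\partial^\alpha g-\partial^\alpha Dg$ is a combination, with constant coefficients, of derivatives of $g$ of order $|\alpha|$. So for $|\alpha|\le m$, the function $\partial^\alpha g$ is absolutely continuous along almost every characteristic. Integrate $D\big(W(\partial^\alpha g)^2\big)$ along characteristics and then over $(x,v)$, and sum over $\alpha$. By (14) and (11),
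$$
\begin{aligned}
\|g(t)\|^2_{m,\ell,y}-\|g_0\|^2_{m,\ell,y}
&\le\int_0^t\Big(2\langle Dg,g\rangle_{m,\ell,y}+(C-\kappa)\|g\|^2_{m,\ell+1,y}\Big)dt'\\
&\le\int_0^t\Big(\|S\|^2_{m,\ell,y}+\big(C(1+R)-\kappa\big)\|g\|^2_{m,\ell+1,y}\Big)dt'.
\end{aligned}
$$
Choosing $C_0\ge C$ proves the claim.

Suppose also that $S=0$ and $g_0\ge0$, and write $g=g_+-g_-$. Where $g_->0$, the loss term of $Q_n(F,g_+)$ vanishes, so $Q_n(F,g_+)\ge0$ there. Hence
$$
D(g_-^2)=-2g_-Q_n(F,g)\le2g_-Q_n(F,g_-).
$$
The same computation with $m=0$ gives $g_-=0$.

*Step 2: solving (15).* Let $U(t)h=h(x-tv,v)$. By (14), $W$ decreases along a characteristic between times $t'<t$ by at least the factor $e^{-(t-t')\langle v\rangle^2}$. Also $\nabla_vU(t)=U(t)(\nabla_v-t\nabla_x)$. Therefore
$$
\|U(t-t')h\|_{m,\ell+i}\le C(t-t')^{-i/2}\|h\|_{m,\ell}\qquad(i=0,1;\ \ell\ge0),
$$
with the left norm taken at time $t$ and the right norm at time $t'$. By (9), the map
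$$
g\mapsto U(t)g_0+\int_0^tU(t-t')\big(Q_n(F,g)+S\big)(t')\,dt'
$$
sends $Z^m_{\ell+1}$ to itself. In the equivalent norm $\sup_te^{-Lt}\|g(t)\|_{m,\ell+1}$, its Lipschitz constant is at most $C_nR\int_0^\infty t^{-1/2}e^{-Lt}dt$. This is less than $1$ for large $L$, so (15) has a solution $g_n\in Z^m_{\ell+1}$ on all of $[0,T]$.

*Step 3: the limit.* By Step 1, each $g_n$ satisfies (13). In particular $(g_n)$ is bounded in $Z^2_4$. For $j\ge n$,
$$
D(g_j-g_n)=Q_n(F,g_j-g_n)+(Q_j-Q_n)(F,g_j).
$$
Step 1 with $(m,\ell)=(1,2)$ and estimate (10) give
$$
[g_j-g_n]_{1,2}\le C\varepsilon_nR\,[g_j]_{2,4}. \tag{16}
$$
So $g_n$ converges in $Z^1_2$ to some $g$. By (10), $Q_n(F,g_n)\to Q(F,g)$ in $Z^0_0$, and $g$ is a solution. It inherits (13) by weak lower semicontinuity, and it is nonnegative when the $g_n$ are.

If $\tilde g\in Z^2_4$ is any solution, the proof of (16) applies with $(Q,\tilde g)$ in place of $(Q_j,g_j)$. Thus $g_n\to\tilde g$, and $\tilde g=g$. ∎

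## 5. Proof of the theorem

### (a) Existence

Take $a=\rho_0/3$. By (8), $\|f_0\|_{k,\ell}<\infty$ for every $\ell$. Put
$$
R=\|f_0\|_{k,6},\qquad\kappa=C_0(1+R),\qquad T=c\,(1+R)^{-2},
$$
where $0<c\le\min(1,a/C_0)$ is a small constant independent of $R$. The set
$$
\mathcal B=\{F\ge0:\ [F]_{k,6}\le R\}
$$
is complete for the distance $[F_1-F_2]_{k-1,4}$, by weak lower semicontinuity.

For $F\in\mathcal B$, let $\Psi F$ be the solution of $Dg=Q(F,g)$, $g(0)=f_0$. Proposition 5 with $(m,\ell)=(k,6)$ shows that $\Psi F\in\mathcal B$. If $g_i=\Psi F_i$, then
$$
D(g_1-g_2)=Q(F_1,g_1-g_2)+Q(F_1-F_2,g_2).
$$
Proposition 5 with $(m,\ell)=(k-1,4)$ and estimate (10) give
$$
[g_1-g_2]_{k-1,4}\le C\sqrt T\,R\,[F_1-F_2]_{k-1,4}\le\tfrac12[F_1-F_2]_{k-1,4} \tag{17}
$$
for small $c$. The fixed point $f\in\mathcal B$ is a nonnegative solution of (1).

By (10), $\partial_tf=Q(f,f)-v\cdot\nabla_xf$ lies in $Z^{k-1}_4$. By (8), $f$ is bounded in $X^k_{a/2}$ and Lipschitz with values in $X^{k-1}_{a/2}$. We take $\rho_1=a/4$.

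### (b) Uniqueness

Let $f_1\ge0$ and $f_2$ be the two solutions. Use the preceding setting with $k=3$ and $a=\rho'/3$. By (8), there is $R$ bounding $\|f_i(t)\|_{3,6}$ for all $t\le T'$ and all $\rho\in[a,2a]$.

The proof of (17) uses the sign of $F_1$ only. It therefore applies with $F_i=g_i=f_i$, and shows that $f_1=f_2$ up to time $\min(T',c(1+R)^{-2})$. Restarting finitely many times with the same $R$ covers $[0,T']$.

### (c), (d) Continuity of the top derivatives

Return to the setting of (a). The gradient $p=(\nabla_xf,\nabla_vf)\in Z^{k-1}_6$ satisfies, componentwise,
$$
Dp=Q(f,p)+Q(p,f)-Ap,\qquad A(p_x,p_v)=(0,p_x).
$$
We show that $p$ is a uniform limit of functions continuous in time.

Let $Y=\{0\}$ for (c) and $Y=\mathbb R^3$ for (d). In both cases,
$$
\eta=\sup_{y\in Y}\|p(0)-u_0\|_{k-1,4,y}
$$
can be made arbitrarily small with $\|u_0\|_{k,5}<\infty$. For (c), cut off and mollify $p(0)$. For (d), take gradients of approximations to $f_0$ from $X^{k+1}_{\rho_0}$.

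Put $N(u)=\sup_{y\in Y}[u]_{k-1,4,y}$. Let $\mathcal C$ be the space of $u\in Z^k_4$ that are Lipschitz in time with values in $X^{k-1}_{a/2}$, and set
$$
\delta=\inf_{u\in\mathcal C}N(p-u)\le N(p)<\infty .
$$
Given $u\in\mathcal C$, $u_0$ and $n$, solve
$$
D\tilde u=Q(f,\tilde u)+Q_n(u,f)-Au,\qquad\tilde u(0)=u_0 .
$$
The source lies in $Z^k_4$ by (9), so Proposition 5 gives $\tilde u\in Z^k_4$. The equation and (10) give $\partial_t\tilde u\in Z^{k-1}_2$. Thus $\tilde u\in\mathcal C$.

The difference $p-\tilde u$ solves the linear equation with coefficient $f$ and source
$$
Q_n(p-u,f)-A(p-u)+(Q-Q_n)(p,f).
$$
By (13) and (10),
$$
\delta\le N(p-\tilde u)\le\eta+C\sqrt T\,(1+R)\,N(p-u)+C\varepsilon_nR^2 .
$$
For small $c$ we have $C\sqrt T(1+R)\le\frac12$. Let $\eta\to0$ and $n\to\infty$, and take the infimum over $u$. This gives $\delta\le\delta/2$, so $\delta=0$.

It follows that $e^{a\langle v\rangle^2/2}p$ is continuous in time with values in $H^{k-1}(B\times\mathbb R^3)$ for every ball $B$ in case (c), and with values in $H^{k-1}_{ul}$ in case (d). Since $f$ itself is continuous in $X^{k-1}_{a/2}$ and $\rho_1<a/2$, both assertions follow. ∎

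## 6. Continuity in norm fails for general data

This section is not used in the proof above. It shows that the hypothesis in (d) cannot be dropped.

**Proposition 6.** *Assume (2) and let $k\ge3$. There is a smooth positive $f_0\in X^k_{1/2}$ for which (1) has no solution in $C([0,T];X^k_{\rho'})$, for any $T,\rho'>0$.*

*Proof.* Choose $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. Put $y_n=(2\pi n,0,0)$ and
$$
f_0(x,v)=\Big(2+\sum_{n\ge1}n^{-k}\chi(x-y_n)\sin(nx_1)\Big)e^{-|v|^2}.
$$
The summands have disjoint supports and uniformly bounded derivatives up to order $k$, so $0<f_0\in X^k_{1/2}$. Since $f_0$ is a Maxwellian at each $x$, we have $Q(f_0,f_0)=0$.

Suppose that $f\in C([0,T];X^k_{\rho'})$ is a solution. By (8) and (10) with $a=\rho'/3$, the derivative $\partial_tf=Q(f,f)-v\cdot\nabla_xf$ is continuous with values in $H^{k-1}_{ul}$. Hence, as $t\to0$,
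$$
\frac{f(t)-f_0}{t}\longrightarrow h:=-v\cdot\nabla_xf_0\qquad\text{in }H^{k-1}_{ul}.
$$
Each quotient lies in $H^k_{ul}$, so its translates depend continuously on the shift in the $H^{k-1}_{ul}$ norm. Translations are isometries, so the limit $h$ has the same property.

However, on $B(y_n,1)\times\mathbb R^3$,
$$
\partial_{x_1}^{k-1}h=-v_1e^{-|v|^2}\sin(nx_1+k\pi/2).
$$
This function changes sign under the shift $x_1\mapsto x_1+\pi/n$, while its $L^2$ norm on $B(y_n,\frac12)\times\mathbb R^3$ stays bounded away from zero. Letting $n\to\infty$ gives a contradiction. ∎
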